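\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Smoothing orbit spaces of circle actions]{Smoothing orbit spaces and
nonnegatively curved 4-manifolds with circle symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By a theorem of Hsiang and Kleiner \cite{HK}, a closed simply connected
positively curved 4-manifold with circle symmetry has Euler characteristic at
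most three. In nonnegative curvature the bound is four, by Kleiner \cite{Kl}
and Searle--Yang \cite{SY}. The actions themselves were determined by Grove and
Wilking \cite{GW}. The aim of this note is a short proof of their two theorems.
All actions in the statements are effective.

\begin{main}\label{linear}
Up to equivariant diffeomorphism, the only isometric circle actions on closed
positively curved $4$-manifolds are the linear ones on $\Sph^4$, $\RP^4$ and
$\CP^2$.
\end{main}

This will be derived from

\begin{main}\label{torus}
Let $\gS^1$ act isometrically on a closed simply connected $4$-manifold $M$ of
nonnegative curvature. Then the action is the restriction of a smooth $\T^2$
action, and $M$ is diffeomorphic to $\Sph^4$, $\CP^2$, $\Sph^2\times\Sph^2$ or
$\CP^2\#\pm\CP^2$.
\end{main}

The difficulty is that for a smooth action the singular orbits may form a
knotted circle in $M^*=M/\gS^1$, and then there is no extension to $\T^2$
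\cite{Fi,Pa}. Grove and Wilking exclude such a knot by counting singular points
in the universal cover of the two-fold branched cover. They use the Alexandrov
geometry of this cover, the Poincar\'e conjecture and its equivariant version
\cite{DL}. For actions fixing a surface they rely on a separate classification
\cite{GS,Ga,GK}. Spindeler \cite{Sp} replaced both forms of the Poincar\'e
conjecture by Hamilton's theorem. To do so he approximates $M^*$ and its
branched cover by positively curved manifolds, which takes a chapter of his
thesis.

\medskip

We keep the count, and replace all of these ingredients by one statement, which
is proved directly in Section 2. Let $Z$ be obtained from $M^*$ by taking the
two-fold cover branched along a singular circle, if there is one, and then
doubling along the boundary, if there is any. Thus $M^*=Z/\Gamma$ for a group
$\Gamma$ of order $1$, $2$ or $4$.

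\begin{main}\label{smooth}
There are smooth $\Gamma$-invariant Riemannian structures $Z_i$ on $Z$ with
$\sec\ge-\eps_i$, $\eps_i\to0$, whose distance functions converge to that of
$Z$, also locally uniformly on the universal cover. If $Z$ is simply connected
and $i$ is large, then $Z_i$ is equivariantly diffeomorphic to $\Sph^3$ with a
linear action of $\Gamma$.
\end{main}

Allowing a little negative curvature is what makes this easy. Near a singular
arc we may then discard the given metric and insert a model, and in the model
the singularity is removed by changing one concave function of one variable.
Toponogov's theorem in $Z_i$ justifies the count, and the Ricci flow, without
surgery, makes $Z_i$ round by theorems of Hamilton \cite{H1,H2} and Simon
\cite{Si}. The singular circle becomes a great circle, and the rotation about
it lifts to the second circle action.

The plan of smoothing and then flowing is Spindeler's, and we use the same
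gluing lemma as he does, see \cite{Dy}. Closest to our construction is the
smoothing of polyhedral spaces by Lebedeva, Matveev, Petrunin and Shevchishin
\cite{LMPS}. From there we take the tubes of concave width, the rounding of cone
points and the use of Simon's theorem. The main new point is Step 2 in
Section 2, which needs neither flatness nor symmetry along the singular arcs.
Counting angles goes back to \cite{HK}, and for gluing along the boundary in
this context compare \cite{HS}.


\section{The orbit space and its cover}

In this section we describe $Z$. Throughout, $M$ is as in Theorem~\ref{torus}
and $K$ is the Killing field of the action. Since $M$ is orientable, the slice
theorem leaves three kinds of non-principal orbits.

\smallskip

\emph{Vertices.} At an isolated fixed point, $\lambda\in\gS^1$ acts on the
tangent space $\C^2$ by $(\lambda^kz_1,\lambda^\ell z_2)$, with coprime weights
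$k,\ell\ge1$. Put $s=|z_1|$, $r=|z_2|$ and
$\vp=k\arg z_2-\ell\arg z_1\in\R/2\pi\Z$. The tangent cone $\C^2/\gS^1$ has the
metric
\begin{equation}\label{warped}
ds^2+dr^2+\psi(s,r)^2\,d\vp^2,
\end{equation}
where $\psi=1/|d\vp|=sr/\sqrt{k^2s^2+\ell^2r^2}$. Its \emph{link}
$\{s^2+r^2=1\}$ is a 2-sphere of revolution, possibly singular at the poles,
with curvature
\begin{equation}\label{linkcurv}
1-\Delta\psi/\psi=1+3k^2\ell^2/(k^2s^2+\ell^2r^2)^2>1 .
\end{equation}

\emph{Edges.} An isotropy group $\Z_k$, $k\ge2$, rotates a 3-dimensional slice
about an axis. The metric of $M^*$ is induced by the smooth metric
$g-\langle\cdot,K\rangle^2/|K|^2$ on the slice, for which the axis is a
geodesic. So these orbits form geodesics with cone angle $2\pi/k$. At most two
edges end at a vertex, and then their weights are coprime. In particular no edge
joins a vertex to itself.

\emph{Boundary.} A fixed surface $F$ gives a boundary component of $M^*$. If
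$\nu$ is a local unit normal field of $F$, then $K/r$ is smooth and transversal
along the hypersurface $\{\exp(r\nu(y))\mid y\in F,\ |r|<\delta\}$. The formula
above therefore defines a smooth metric on this hypersurface, symmetric under
$r\mapsto-r$. Hence the double of $M^*$ is smooth along $F$, with coordinates
$(y,r)$.

\smallskip

By O'Neill's formula, all these metrics inherit any lower curvature bound of
$M$. The space $M^*$ is a compact 3-manifold. It is simply connected because the
orbits are connected, so its boundary consists of spheres. If there are $n$
vertices and $b$ boundary spheres, then
\begin{equation}\label{euler}
\chi(M)=\chi(M^{\gS^1})=n+2b .
\end{equation}

The vertices and edges form the \emph{singular graph}, whose components are
points, arcs and circles. For such a circle $c$ we have $H_1(M^*-c)=\Z$,
generated by a meridian $\mu$. If $c$ had no vertex, it would have a constant
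weight $k$, a meridian of its preimage in $M$ would project to $\mu^k$, and
$\pi_1(M)$ would surject onto $\Z_k$. Thus \emph{$c$ has at least two vertices.}

Now form $Z$ as in the introduction, choosing one circle $c$ if there are any,
and let $S\subset Z$ be the preimage of the singular graph. Then $Z-S$ is a
smooth Riemannian manifold. Each edge of $S$ has cone angle $2\pi\beta$ with
$\beta=1/k$ or $2/k$, so $\beta\le1$. At a vertex over $c$ the function $\psi$
is replaced by $2\psi$, but there $k,\ell\ge2$. So on every link the warping
function is at most $sr$, which is the one for the round sphere $\Sph^2(1/2)$.
The link is therefore a distance nonincreasing image of $\Sph^2(1/2)$, and we
obtain

\begin{lem}[Small Links]\label{small}
The link of a vertex of $Z$ has diameter at most $\pi/2$. The mutual distances
of three of its points add up to at most $\pi$, and no four of its points have
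all mutual distances $\ge\pi/3$.
\end{lem}

For the last claim, note that four unit vectors in $\R^3$ with mutual angles
$\ge2\pi/3$ would satisfy $|\sum v_j|^2\le4-6$.


\section{Smoothing}

In this section we prove Theorem~\ref{smooth}. For small $\eta>0$ choose a
smooth function $\xi\colon[0,\infty)\to[0,1]$ which is $1$ near $0$, vanishes on
$[\eta,\infty)$, and satisfies $|t\xi'|+|t^2\xi''|\le\eta$. A slowly varying
function of $\log t$ will do. The following is well known, cf.\ \cite{Dy,Sp}.

\begin{lem}[Gluing]\label{gluing}
Let the metrics $g_0,g_1$ agree to first order with the Euclidean metric along
an open subset of a linear subspace $P\subset\R^d$. Let $r$ be the distance to
$P$ and $\sigma$ a positive smooth function. Then
$g=g_0+\xi(r/\sigma)(g_1-g_0)$ has curvature tensor
$(1-\xi)R_0+\xi R_1+O(\eta)$, uniformly on compact sets.
\end{lem}

\begin{proof}
We have $g_1-g_0=O(r^2)$ and $\partial(g_1-g_0)=O(r)$, whence
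$\partial^2g=(1-\xi)\partial^2g_0+\xi\,\partial^2g_1+O(\eta)$. Where
$\xi\neq0$, the 1-jets of all three metrics are Euclidean up to $O(\eta)$, and
for a Euclidean 1-jet the curvature is linear in $\partial^2g$.
\end{proof}

Recall also that a metric of the form \eqref{warped} has $\sec\ge0$ if $\psi$ is
concave. It is a cone if $\psi$ is homogeneous of degree one, and a cone has
$\sec\ge0$ if its link has curvature $\ge1$.

\begin{proof}[Proof of Theorem~\ref{smooth}]
Fix $\eps>0$. At vertices or edges which correspond under $\Gamma$ we make the
same choices.

\medskip\noindent
{\bf Step 1.} Making $Z$ conical near the vertices.

\smallskip
At each isolated fixed point of $M$ apply Lemma~\ref{gluing} in normal
coordinates, with $P=\{0\}$, $\sigma=1$ and $g_1$ Euclidean. This gives an
invariant metric on $M$ with $\sec\ge-\eps$ which is flat near these points.
Near each vertex, $Z$ is now isometric to its tangent cone.

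\medskip\noindent
{\bf Step 2.} Removing the edges.

\smallskip
Consider an edge of length $L$. On a slice along it, the metric $g_0$ has Fermi
coordinates $(s,r,\theta)$, $0<s<L$. Putting $\theta=\beta\vp$ we get
coordinates on $Z$ with $\vp\in\R/2\pi\Z$. Near a vertex they are the
coordinates of \eqref{warped}, up to signs, constants and the order of
$z_1,z_2$.

Choose a smooth concave function $\sigma(s)=\sigma(L-s)$ on $[0,L]$ with
$\sigma(s)=s$ near $0$, and put $t=r/\sigma(s)$. For small $\eta$ the tubes
$\{t\le\eta\}$ around the open edges are embedded and disjoint. Our models are
the metrics \eqref{warped} with $\psi=\sigma H(t)$, where $H(0)=0$, $H'(0)>0$,
and $H''/H<0$, also in the limit $t\to0$. Then $H-tH'\ge0$, and so
\begin{equation}\label{hess}
\operatorname{Hess}\psi=\frac{H''}{\sigma}\,(dr-t\,d\sigma)^2
+(H-tH')\,\sigma''\,ds^2\le0 .
\end{equation}
Thus \emph{every model has $\sec\ge0$, and near the two vertices it is a cone
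whose link has curvature $1-\Delta\psi/\psi>1$.}

First take $H=\beta\sin t$. On the slice this model is
$g_1=ds^2+dr^2+\sigma^2\sin^2(r/\sigma)\,d\theta^2$. Like $g_0$, it is smooth,
$\Z_k$-invariant, and Euclidean to first order along the axis. Replace $g_0$ by
$g=g_0+\xi(t)(g_1-g_0)$. Fix $s_0>0$ so small that $g_0$ and $g_1$ are conical
for $s\le2s_0$. For small $\eta$, Lemma~\ref{gluing} gives $\sec\ge-2\eps$ over
$[s_0,L-s_0]$. For $s\le2s_0$ the metric $g$ is again a cone of the form
\eqref{warped}, because there $t=r/s$. At $s=s_0$ the plane normal to the axis
has positive curvature for both $g_0$ and $g_1$, by \eqref{linkcurv} and
\eqref{hess}. By Lemma~\ref{gluing}, nearby planes have positive curvature for
$g$ when $\eta$ is small. In the tube these include the planes normal to the
rays of the cone, so the new link has curvature $>1$. Hence $\sec\ge0$ all the
way to the vertex. The other end is the same.

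Now the metric equals the model on some tube $\{t\le t_0\}$. Replace
$\beta\sin t$ on $[0,t_0]$ by a smooth function $H$ with
\[
H=\sin t\ \text{ near }0,\qquad H=\beta\sin t\ \text{ near }t_0,\qquad
H''<0\ \text{ on }(0,t_0].
\]
It exists because the slope $\beta\sin(t_0)/t_0$ of the chord lies strictly
between the end slopes $1$ and $\beta\cos t_0$. The result is still a model, and
it is smooth along the edge.

\medskip\noindent
{\bf Step 3.} Rounding the vertices, as in \cite{LMPS}.

\smallskip
Each link is now a smooth sphere $d\alpha^2+f(\alpha)^2d\vp^2$ with $-f''/f>1$.
The function $q=1-f^2-f'^2$ satisfies $q'=-2f'(f+f'')$. So it vanishes to
exactly second order at the poles and is positive in between. If
$\omega'=\sqrt q/(1-f^2)$, then $\omega$ is smooth and even at the poles, and
$(\sqrt{1-f^2}\,e^{i\omega},fe^{i\vp})$ is a smooth isometric immersion of the
link into $\Sph^3\subset\C^2$. An immersed sphere of curvature $>1$ in $\Sph^3$
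is embedded and bounds a convex body in an open hemisphere \cite{CW}. Hence the
cone is the graph of a convex function $u\colon\R^3\to\R$, smooth and positive
away from $0$, which we can take invariant under rotation in $\vp$. Replace $u$
by $w\circ u$, where $w$ is smooth, convex, constant near $0$, and the identity
outside a small interval. The new graph is smooth and convex, so it has
$\sec\ge0$.

\medskip\noindent
{\bf Step 4.} Convergence.

\smallskip
Let $\eps\to0$, and let the modified regions shrink to $S$. This defines the
$Z_i$. The gluings change lengths by a factor tending to $1$. The change of $H$
multiplies them by a factor between $1-o(1)$ and $1/\beta+o(1)$, since
$\beta t\sin(t_0)/t_0\le H\le t$. Step 3 only affects sets of arbitrarily small
diameter. On the other hand, a curve with ends outside $S$ can be pushed off $S$
at an arbitrarily small cost in length, and is then unaffected for large $i$. So
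the distance functions converge locally uniformly, on $Z$ and on its universal
cover. In particular the diameters of the $Z_i$ are bounded. Their volumes are
bounded below, since the metric is unchanged on a fixed open set.

\medskip\noindent
{\bf Step 5.} The round metric.

\smallskip
Simon's theorem \cite[Section 1]{Si} concerns sequences of closed 3-manifolds
with $\sec\ge-\eps_i$, $\eps_i\to0$, diameter bounded above and volume bounded
below. It says that their Ricci flows exist on a common interval $[0,T)$, and
that on $(0,T)$ a subsequence converges smoothly, up to diffeomorphisms, to a
Ricci flow with $\sec\ge0$ on a closed manifold. By Hamilton's strong maximum
principle \cite{H2}, such a flow has positive Ricci curvature unless its
universal cover splits off a line.

If $Z$ is simply connected there is no splitting. So, after passing to a
subsequence, the flow of $Z_i$ has positive Ricci curvature at time $T/2$. By
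\cite{H1} it then converges, after normalization, to a metric of constant
positive curvature. The Ricci flow preserves isometries, so this metric is
$\Gamma$-invariant.
\end{proof}

\begin{rem}\label{local}
On a neighborhood of $S$ in $Z_i$ the field $\partial_\vp$ is smooth and well
defined up to sign. It vanishes along a curve containing $S$, the \emph{axis}.
Orienting $Z$ and the axis fixes the sign, and $\partial_\vp$ then generates a
smooth effective circle action near $S$.
\end{rem}


\section{Counting vertices}

We now show that $Z$ is simply connected, apart from one trivial case. The count
is that of \cite{Kl,SY,GW}, with a short treatment of the equality case.

\begin{lem}[Four Vertices]\label{four}
The universal cover of $Z$ has at most four vertices.
\end{lem}

\begin{proof}
Suppose that $p_1,\dots,p_5$ are distinct vertices, and write $\tilde\angle$ for
Euclidean comparison angles. By Toponogov's theorem in the universal covers of
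the $Z_i$, comparison angles at $p_1$ (for curvature $-\eps_i$) do not decrease
when the other points are moved along minimal geodesics to a small distance
$\delta$ from $p_1$. Let $i\to\infty$, and then let $\delta\to0$ and rescale to
the tangent cone. We obtain points $v_2,\dots,v_5$ in the link of $p_1$ with
\begin{equation}\label{angle}
\tilde\angle\,p_jp_1p_{j'}\le d(v_j,v_{j'}).
\end{equation}
The same holds at the other vertices.

Take any four of the five vertices. By Lemma~\ref{small}, their four comparison
triangles are nondegenerate, and the three angles at each vertex add up to at
most $\pi$. All twelve angles add up to $4\pi$, so each of these sums equals
$\pi$. Lay one triangle in the plane and attach the other three along its sides.
The result is a triangle subdivided by its midlines. Hence opposite edges of the
tetrahedron have the same length.

As there are five points, this gives $d(p_1,p_2)=d(p_4,p_5)=d(p_1,p_3)$ for every
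numbering. So all distances agree, and all comparison angles are $\pi/3$. By
\eqref{angle} this contradicts Lemma~\ref{small}.
\end{proof}

\begin{thm}[Structure]\label{structure}
We have $\chi(M)\le4$, and one of the following holds.
\begin{enumerate}
\item[a)] $S$ is empty, and $M^*$ is the Riemannian product of a $2$-sphere and
an interval.
\item[b)] $S$ consists of points and arcs, $b\le1$, and $Z$ is simply connected.
\item[c)] $S$ is the circle $c$, $b=0$, and $Z$ is simply connected.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $b\ge2$, or that $b=1$ and there is a circle $c$. Each
boundary sphere has two preimages in the branched cover, so in both cases $Z$ is
the double of a connected manifold with disconnected boundary. Thus $\pi_1(Z)$
is infinite, and by Lemma~\ref{four} there are no vertices. Hence $S$ is empty.
A compact connected manifold with $\sec\ge0$ and disconnected totally geodesic
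boundary is the product of a boundary component and an interval, see e.g.\
\cite{Ka}. This is a), and $\chi(M)=4$.

If $b\le1$ and there is no circle, then $Z$ is $M^*$ or its double along a
sphere. It is simply connected and has $n$ or $2n$ vertices, respectively. This
is b), and $\chi(M)\le4$ by \eqref{euler}.

It remains to consider $b=0$ and a circle $c$ with $m\ge2$ vertices. Then $Z$
has $m+2(n-m)$ vertices, so $|\pi_1(Z)|\le2$ and $\chi(M)=n\le4$. Now $\pi_1(Z)$
has index two in $\pi_1(M^*-c)/\langle\!\langle\mu^2\rangle\!\rangle$. The
abelianization of this group is $\Z_2$, so its order is not four. Hence $Z$ is
simply connected.

If $S\ne c$, then $n>m$, which forces $m=2$ and $n=3$. The two vertices on $c$
have the same weights $k,\ell\ge2$. The third meets no edge and has weights
$1,1$. But for a circle action on a closed oriented 4-manifold with isolated
fixed points $p$, Bott's residue formula \cite{Bo} gives
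$\sum_p\pm1/(k_p\ell_p)=0$. This is impossible, since $2/(k\ell)<1$.
\end{proof}

In case c), Theorem~\ref{smooth} exhibits $c$ as the fixed point set of a linear
involution of $\Sph^3$, that is, as a great circle.


\section{The second circle}

In this section we construct the $\T^2$ action; curvature plays no further role.
Fix a large $i$, give $M$ the corresponding metric from Step 1, and give $Z$ the
smooth structure of $Z_i$.

We use two standard facts. Closed invariant tubular neighborhoods of a closed
invariant submanifold are unique up to equivariant ambient isotopy and
orthogonal bundle maps \cite[Chapter VI]{Br}. Two embeddings of a finite union
of disjoint balls in a connected 3-manifold are related by a compactly supported
isotopy, provided that their orientations agree if the manifold is orientable
(the disc theorem, \cite[Chapter 8]{Hi}).

\begin{lem}[Rotation]\label{rotation}
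There is a nontrivial smooth circle action $\rho$ on $Z$, commuting with
$\Gamma$, which is generated by $\pm\partial_\vp$ near $S$ and has the form
$(y,r)\mapsto(\rho_t(y),r)$ near $\partial M^*$.
\end{lem}

\begin{proof}
In case a) rotate the 2-sphere. Otherwise identify $Z$ with the round $\Sph^3$
by Theorem~\ref{smooth}. We start with the rotation $\rho$ about a great circle
and conjugate it by an equivariant diffeomorphism.

In case c) rotate about $c$. Near $c$, each of $\rho$ and the flow of
$\partial_\vp$ rotates the fibers of some $\Gamma$-invariant tubular
neighborhood. By uniqueness we can make them agree up to sign.

In case b) each component of $S$ lies in a slightly longer open arc of the axis.
This arc has a thin neighborhood $\R\times\C$ in which $\partial_\vp$ rotates
the second factor. So the components of $S$ lie in disjoint balls on which
$\partial_\vp$ is a linear rotation. By the disc theorem we can move them to
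round balls centered on the axis of $\rho$, so that the rotations agree.
Orientations are no obstacle, as the reflection of $\R$ commutes with the
rotation. If $b=1$, then $\Gamma$ is generated by a reflection. In this case
take the axis of $\rho$ perpendicular to the mirror, match the two tubular
neighborhoods of the mirror, move the balls within one open hemisphere, and
reflect.
\end{proof}

The action $\rho$ descends to a $2\pi$-periodic flow on $M^*$. We lift it by the
usual correction of the holonomy.

\begin{lem}[Lifting]\label{lifting}
This flow is covered by a smooth circle action on $M$ which commutes with the
given one.
\end{lem}

\begin{proof}
Locally the generator of $\rho$ lifts to a smooth invariant vector field. On the
principal orbits take the horizontal lift. Along an edge take
$\pm\beta\partial_\theta$ on the slice, and near a vertex take the corresponding
linear rotation of $z_2$. The time $2\pi$ maps of these last two fields are given
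by elements of $\Z_k\subset\gS^1$. Near a fixed surface $F$ take the horizontal
lift of $\rho|_F$ to the normal bundle. Its time $2\pi$ map is the holonomy, a
smooth function $F\to\gS^1$.

Patch these fields with an invariant partition of unity, using only one of them
near each component of $M^{\gS^1}$, and call the result $W$. It differs from
each local lift by a smooth invariant multiple of $K$ wherever $K\neq0$. Hence
its time $2\pi$ map is $x\mapsto a(x)\cdot x$ for a smooth function
$a\colon M\to\gS^1$. This map commutes with the flows of $K$ and $W$, so $a$ is
invariant under both. Since $M$ is simply connected, $a=e^{2\pi ih}$ for a smooth
real function $h$, and $Kh=Wh=0$. Then $W-hK$ commutes with $K$ and has period
$2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
After dividing by a finite kernel, the two circle actions give a smooth
effective $\T^2$ action extending the given one. By Orlik and Raymond \cite{OR},
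a closed simply connected 4-manifold with such an action is diffeomorphic to a
connected sum of copies of $\Sph^4$, $\pm\CP^2$ and $\Sph^2\times\Sph^2$. Since
$\chi(M)\le4$, only the listed manifolds remain.
\end{proof}


\section{Positive curvature}

We conclude with the proof of Theorem~\ref{linear}. If $M$ is simply connected
and positively curved, then $\chi(M)\le3$ by \cite{HK}. So $M$ is $\Sph^4$ or
$\CP^2$, and on these every smooth effective $\T^2$ action is equivariantly
diffeomorphic to a linear one \cite{OR}.

By Synge's theorem the only other manifolds to consider are quotients $M/\tau$,
where $\tau$ is a free, orientation reversing, isometric involution. The Killing
field lifts to $M$ and generates a circle action commuting with $\tau$. Since
$\chi(M)$ is even, it equals $2$. So the fixed point set is a sphere, or two
points exchanged by $\tau$. Add the lifts of $\tau$ to $\Gamma$. As they fix no
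vertex, the proof of Theorem~\ref{smooth} is unchanged, and the larger group
acts linearly on $Z=\Sph^3$.

We claim that $\rho$ in Lemma~\ref{rotation} can be chosen to commute with
$\tau$. Note that $\tau$ reverses the orientation of $M^*$.

If $b=1$, then $\tau$ acts freely on the mirror, hence as $-1$, and the same
proof applies. If $S$ is a circle or an arc, then $\tau$ reverses it, and
therefore preserves $\partial_\vp$. For a circle, $\tau$ likewise commutes with
the linear rotation about $c$, and again the same proof applies. For an arc we
can arrange that $\tau(x,z)=(-x,\pm z)$ on $\R\times\C$. The ball around $S$ is
then an invariant tubular neighborhood of a point, so we may assume that it is
round, and its rotation extends linearly to $\Sph^3$. Finally let $S$ be a pair
of points. Then $\tau$ is $\operatorname{diag}(-1,1,1,1)$ or
$\operatorname{diag}(-1,1,-1,-1)$. Let $\rho$ rotate the last two coordinates,
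and apply the disc theorem in the connected manifold $(Z-Z^\tau)/\tau$. This
proves the claim.

In Lemma~\ref{lifting} we can now choose $W$ to be $\tau$-invariant. Then
$h\circ\tau-h$ is a constant integer, which vanishes since $\tau^2=1$. Thus
$\T^2$ commutes with $\tau$.

The orbit space $M/\T^2$ is a biangle. The involution exchanges its corners and
preserves its sides, whose isotropy groups differ. So it is the reflection in an
arc which cuts the biangle into two triangles. On one triangle choose a vector
field which is radial near the corner, tangent to the two sides, and flows from
the corner out through the arc. An invariant lift of this field identifies the
preimage $D$ of the triangle equivariantly with the unit ball in $\C^2$. On
$\partial D$ the involution preserves every orbit. It therefore acts on each
principal orbit as an element of order two in $\T^2$, and by continuity always
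as the same one. Since $\tau$ is free, this element is $-1$. Hence $M/\tau$ is
$D$ with antipodal boundary points identified, which is $\RP^4$ with a linear
action. \qed


\end{document}
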